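\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{High temperature limit to gate control of quantum well spin memory, and a way to exceed it}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the coupling through which a gate relaxes electron spin in a (110)-oriented quantum well also exposes the spin to the thermal field of polar phonons. This sets a closed-form upper limit on the on/off ratio of the relaxation rate, independent of the spin-orbit strength. For an 8 nm GaAs well at 300 K and 80 kV cm$^{-1}$ the limit is about 290. It is exceeded if the Rashba coupling is made weak and the electrons drift in the plane while the gate is on. With polar phonons as the source of spin flips, the same well then has a spin memory longer than 75 ns and an on/off ratio of about $10^3$.
\end{abstract}

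\maketitle

A gated quantum well (QW) is a useful spin memory if it holds spin for a long time with the gate off and loses it quickly with the gate on. Symmetric (110)-oriented III-V QWs meet the first requirement, because precession does not relax the spin component along their growth axis \cite{DK86,Oh99}, and the Rashba effect supplies the second \cite{Lau02}. Karimov \textit{et al.} \cite{Ka03} measured a 3.5 ns memory at 300 K and a ten-fold variation with fields up to 80 kV cm$^{-1}$ at 170 K. They attributed the zero-field relaxation to interface asymmetry. Iba \textit{et al.} \cite{Iba10} later tuned the memory from 4.0 to 0.3 ns at room temperature. Several routes to better figures have been explored. One uses (111)-oriented QWs, where the variation reaches a factor of 50 at 75 K but only 2 at 250 K \cite{Bal11}. A second adjusts the barrier compositions so that the gate moves electrons between regions of different Rashba coupling; calculations within the precessional mechanism then give ratios of many orders of magnitude \cite{Ak17}, as a spin transistor would require \cite{HF06}. A third cancels spin-flip scattering by a staggered band alignment \cite{LG11,Ak14}, but this cancels the response to the gate as well. To our knowledge it has not been established how large the on/off ratio can be when the gate response and the spin flips are treated together.

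In this paper we determine that limit for (110)-oriented QWs at high temperature. We show that a single function of the growth coordinate fixes both the Rashba coefficient and the spin flips caused by electric fluctuations, and we deduce a bound on the ratio which holds for every band-edge profile. We then show that the bound can be exceeded in a single narrow QW by making the gate-induced rotation accumulate coherently. The results are analytical, and the numerical values are predictions of a stated model.

We consider dilute, non-degenerate electrons of mass $m$ in the lowest subband of a QW which is mirror-symmetric at zero field. The axes are $x\parallel[1\bar10]$, $y\parallel[00\bar1]$ and $z\parallel[110]$. A field $E$ along $z$ adds the Rashba term $\alpha s(\mathbf k)$, where $s(\mathbf k)=\sigma_yk_x-\sigma_xk_y$. The precession vector becomes $\boldsymbol\Omega=(-Qv_y,Qv_x,\Omega_z)$, with $\mathbf v=\hbar\mathbf k/m$, $Q=2m\alpha/\hbar^2$ and $\Omega_z$ due to bulk inversion asymmetry. In the collision-dominated regime the D'yakonov, Perel' and Kachorovskii (DPK) relaxation tensor is the time integral of $\delta_{ij}\langle\boldsymbol\Omega(t)\cdot\boldsymbol\Omega(0)\rangle-\langle\Omega_i(t)\Omega_j(0)\rangle$ \cite{DK86}. The integrated autocorrelation of $v_x$ or $v_y$ is the diffusion coefficient $D=k_BT\mu/e$, where $\mu$ is the mobility. The gate therefore relaxes $S_z$ at the initial rate
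\begin{equation}\label{GR}
\Gamma_R=2Q^2D .
\end{equation}
The long-time rate lies between $\Gamma_R/2$ and $\Gamma_R$ (see Ref.~\cite{Ta09} and Eq.~(\ref{drift}) below). We define the on/off ratio as $R=\Gamma_R/\Gamma_{\rm off}$, where $\Gamma_{\rm off}$ is the rate at zero field.

The zero-field rate arises from spin flips in collisions \cite{Av02}. To leading order in the band offsets, the Kane model gives the conduction band Hamiltonian \cite{Wi03,Ak14}
\begin{equation}\label{H}
H=\frac{\hbar^2k^2}{2m}+V+u+\boldsymbol\sigma\cdot[\nabla(B+\lambda u)\times\mathbf k]+H_D .
\end{equation}
Here $V(z)$ is the confining potential and $B(z)$ the local spin-orbit parameter, both arbitrary even functions. The electrostatic potential energy of the scatterers is $u(\mathbf r)$, and $\lambda$ is the bulk Rashba constant. The Dresselhaus term is
\begin{align}
H_D=\frac\gamma2\big[&\sigma_xk_z(k_z^2-k_x^2-2k_y^2)+4\sigma_yk_xk_yk_z\nonumber\\
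&+\sigma_zk_x(k_x^2-2k_y^2-k_z^2)\big].
\end{align}
Let $\psi(z)$ be the real ground state of $H_0=\hbar^2k_z^2/2m+V$, with energy $\varepsilon$, and put $\rho=\psi^2$ and $b=B-\lambda V$. We work to first order in the spin-orbit terms and omit those in $\sigma_z$, which cannot flip the spin. The subband envelope at in-plane wavevector $\mathbf k$ is then
\begin{equation}\label{Psi}
\Psi_{\mathbf k}=\psi+s(\mathbf k)(\lambda\psi'+\chi)-iz(\mathbf a_{\mathbf k}\cdot\boldsymbol\sigma)\psi+i\sigma_x\phi ,
\end{equation}
where $\mathbf a_{\mathbf k}=(m\gamma/\hbar^2)(-k_x^2/2-k_y^2,\,2k_xk_y,\,0)$ and $\chi$ is the odd solution of $(H_0-\varepsilon)\chi=-b'\psi$. The second term of Eq.~(\ref{Psi}) is the response to $s(\mathbf k)B'$, since $(H_0-\varepsilon)\psi'=-V'\psi$. The third is the response to the part of $H_D$ linear in $k_z$, since $\hbar^2k_z/m=i[H_0,z]$. The last comes from $\sigma_xk_z^3$; because $\phi$ is real and independent of $\mathbf k$, it drops out of $\Psi_{\mathbf k'}^\dagger\Psi_{\mathbf k}$.

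For a transition $\mathbf k\to\mathbf k'$ write $\mathbf q=\mathbf k'-\mathbf k$ and $\mathbf p=(\mathbf k+\mathbf k')/2$, and let $u_{\mathbf q}(z)$ be the in-plane Fourier component of $u$. The term $\lambda u$ in Eq.~(\ref{H}) contributes $\lambda s(\mathbf p)\int\rho u_{\mathbf q}'dz$ to the spin-flip amplitude, its part containing $k_z$ having zero expectation for real $\psi$. This is cancelled by the contribution $\lambda s(\mathbf p)\int\rho'u_{\mathbf q}dz$ of the term $\lambda\psi'$ in Eq.~(\ref{Psi}). There remains
\begin{equation}\label{M}
M=s(\mathbf p)\!\int\! g\,u_{\mathbf q}'\,dz+i(\mathbf a_{\mathbf k'}-\mathbf a_{\mathbf k})\cdot\boldsymbol\sigma\!\int\! z\rho\,u_{\mathbf q}\,dz ,
\end{equation}
with $g(z)=-2\int_{-\infty}^z\psi\chi\,dz'$. Akera \textit{et al.} \cite{Ak14} obtained the first term for impurities in a square QW. The second was known as a sum over virtual intersubband transitions \cite{Ak14,ZW09}, which Eq.~(\ref{M}) performs exactly.

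The same function $g$ determines the response to the gate. Let $\rho_E$ be the ground-state density in the potential $V+eEz$. The mean force on a bound state vanishes, so $\alpha=\int\rho_E(B'+\lambda eE)dz=\int\rho_Eb'dz$. Substituting $b'=-\psi^{-1}(H_0-\varepsilon)\chi$ and integrating by parts gives
\begin{equation}\label{alpha}
\alpha=\int g\,U'\,dz,\qquad U=-\frac{(H_0-\varepsilon)(\rho_E/\psi)}{2\psi}.
\end{equation}
This holds at any field, and the effective potential $U$ contains no spin-orbit parameter. At weak fields $U=eEz$, so that $\alpha=\xi eE$ with $\xi=\int g\,dz$. An important special case is a QW made from one alloy family, for which $B=\lambda_aV$ up to a constant. Then $b=-\xi V$ with $\xi=\lambda-\lambda_a$, and hence $\chi=-\xi\psi'$ and $g=\xi\rho$. In this case $\alpha=\xi eE$ at all fields.

At high temperature the unavoidable electric fluctuations are those of longitudinal optical phonons, which we treat in the usual bulk Fr\"ohlich model. Let their energy be $\hbar\omega=\hbar^2k_0^2/2m=\theta k_BT$, their occupation $n_B$ and their coupling constant $\alpha_F$. For absorption the correlator of $u_{\mathbf q}(z)$ and $u^*_{\mathbf q}(z')$, normalised to unit area, is $2\pi\alpha_Fn_B(\hbar\omega)^2e^{-q|z-z'|}/(k_0q)$. Only the odd part of $u$ flips the spin, and it is uncorrelated with the even part, which gives ordinary scattering. The golden rule with ${\rm Tr}\,M^\dagger M$ therefore gives the decay rate of $S_z$, and independent scatterers can only add to it. The two terms of Eq.~(\ref{M}) do not interfere in the trace, since the correlator is real.

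Put $q=k_0e^\eta$. Energy conservation fixes the component of $\mathbf p$ along $\mathbf q$ at $p_\parallel=k_0^2/2q$. The initial wavevector then has component $-k_0\sinh\eta$ along $\mathbf q$, and Maxwell weight $e^{-\theta\sinh^2\eta}$. The transverse component $p_\perp$ is Gaussian with variance $k_T^2=mk_BT/\hbar^2=k_0^2/2\theta$. Integration over $\mathbf k$ and $\mathbf q$ turns the thermally averaged absorption rate into $\Gamma_1\int d\eta\,e^{-\theta\sinh^2\eta}(\cdots)$, where $\Gamma_1=\sqrt{\pi\theta}\,\alpha_F\omega n_B$ and the bracket is the form factor of the process. Emission contributes equally, by detailed balance, and the trace gives a further factor of 2. The first term of Eq.~(\ref{M}) has mean square $k_T^2+p_\parallel^2$ in its prefactor, and so yields the rate
\begin{equation}\label{GE}
\Gamma_E=\Gamma_1k_0^2\int d\eta\;w(\eta)\,N_q[g],
\end{equation}
where $w=e^{-\theta\sinh^2\eta}(2/\theta+e^{-2\eta})$ and
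\begin{align}
N_q[g]&=\iint g'(z)g'(z')e^{-q|z-z'|}dz\,dz'\nonumber\\
&=\int\frac{dq_z}{2\pi}\,\frac{2q\,q_z^2}{q^2+q_z^2}\,|\hat g(q_z)|^2 .\label{N}
\end{align}
We shall need $C_n=\int e^{-\theta\sinh^2\eta}\cosh2n\eta\,d\eta=e^{\theta/2}K_n(\theta/2)$, where $K_n$ is a Bessel function, and the moments $J_0=\int w\,d\eta$ and $J_\pm=\int we^{\pm\eta}d\eta$. These are
\begin{gather}
J_0=2C_0/\theta+C_1,\qquad J_+=\sqrt{\pi/\theta}\,(1+2/\theta),\nonumber\\
J_-=\sqrt{\pi/\theta}\,(1+4/\theta).
\end{gather}

The limit now follows from Eqs.~(\ref{alpha}) and (\ref{GE}). Suppose the electron is confined to $|z|\le W/2$, so that $g$ vanishes outside this slab. In $\alpha=-\int g'U\,dz$ we may then continue $U$ outside the slab as we please. We choose $U_\pm e^{-q(|z|-W/2)}$, where $U_\pm=U(\pm W/2)$. The Schwarz inequality in Fourier space gives $\alpha^2\le N_q[g]\,T_q$, with
\begin{equation}
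T_q=\frac1{2q}\int_{-W/2}^{W/2}(U'^2+q^2U^2)\,dz+\frac{U_+^2+U_-^2}2 .
\end{equation}
A second application, with weight $w$, gives $\alpha^2J_0^2\le\Lambda\int wN_q\,d\eta$, where $\Lambda=\int wT_q\,d\eta$. Since $\Gamma_{\rm off}\ge\Gamma_E$, the Rashba coefficient cancels from the ratio and
\begin{equation}\label{bound}
R\le\frac{2Dk_0^2}{\Gamma_1J_0^2}\,\frac{\Lambda}{(\hbar\omega)^2},
\end{equation}
where, with integrals taken over the slab,
\[
\Lambda=\frac{J_-}{2k_0}\!\int\! U'^2dz+\frac{J_0}2(U_+^2+U_-^2)+\frac{J_+k_0}2\!\int\! U^2dz .
\]
This holds for every spin-orbit profile $B(z)$ and at any field. For a gate with linear response we may take $U=eEz$, and it becomes
\begin{equation}\label{linear}
R\le\frac{2Dk_0^2}{\Gamma_1J_0^2}\Big(\frac{eEW}{\hbar\omega}\Big)^{2}\Big[\frac{J_-}{2k_0W}+\frac{J_0}4+\frac{J_+k_0W}{24}\Big].
\end{equation}
A stronger spin-orbit coupling therefore cannot raise the ratio beyond a value set by the mobility, the phonons and the voltage across the QW. There is an analogy with quantum dots, where one coupling governs both electrical driving and phonon-induced spin relaxation \cite{Go06}.

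For GaAs we take $m=0.067m_0$, $\hbar\omega=36.2$ meV and $\alpha_F=0.068$, with the 300 K mobility of 0.43 m$^2$ V$^{-1}$s$^{-1}$ assumed in Ref.~\cite{Ka03}. Then $\theta=1.40$, $k_0=0.0252$ \AA$^{-1}$, $\Gamma_1=2.57\times10^{12}$ s$^{-1}$ and $Dk_0^2/\Gamma_1=276$. The integrals are $C_0=1.330$, $C_1=2.115$, $J_0=4.02$, $J_+=3.64$ and $J_-=5.78$. At 80 kV cm$^{-1}$ the right side of Eq.~(\ref{linear}) is 293 for $W=8$ nm and 423 for $W=10$ nm. A ratio of $10^5$ from a linear gate would need at least 1.2 V across a 10 nm QW. Equation (\ref{bound}) allows much larger ratios only if the gate carries the electron to places where $\rho_E\gg\rho$, as in Ref.~\cite{Ak17}. At 300 K this also requires those places to be thermally empty in the off state.

The constant in Eq.~(\ref{linear}) is nearly the best possible. Any smooth even $g$ which vanishes near the walls is produced by some $b(z)$, found from $\chi=-g'/2\psi$. Such functions can approach $g=\xi/W$, for which $N_q=2\xi^2(1-e^{-qW})/W^2$. This is concave in $q$, so Jensen's inequality bounds its average by its value at $\bar q=k_0J_+/J_0$. At weak fields, $\Gamma_R/\Gamma_E$ is then at least 87\% of the limit for both widths above.

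An ordinary square QW does only about twice as badly. For hard walls a distance $L$ apart, $g=\xi\rho$ gives $N_q=\xi^2f(qL)/L^2$ with
\begin{equation}
f(y)=\frac{4\pi^2y}{y^2+4\pi^2}+\frac{32\pi^4(1-e^{-y})}{(y^2+4\pi^2)^2}.
\end{equation}
This function is concave up to its maximum near $y=4.2$. Jensen's inequality, applied to $f$ continued as a constant beyond the maximum, gives $\Gamma_E\le\Gamma_1k_0^2J_0f(\bar qL)\xi^2/L^2$.

To obtain the full phonon rate we add the second term of Eq.~(\ref{M}). Averaged over the direction of $\mathbf q$,
\begin{equation}\label{da}
|\mathbf a_{\mathbf k'}-\mathbf a_{\mathbf k}|^2=\Big(\frac{m\gamma}{\hbar^2}\Big)^2q^2\Big(\frac{35}8p_\parallel^2+\frac{17}8p_\perp^2\Big).
\end{equation}
The form factor is $N_q[G]$, where $G(z)=\int_z^\infty z'\rho\,dz'$. Because $2q|q_z|\le q^2+q_z^2$, Eq.~(\ref{N}) gives $N_q[G]\le\|G\|_2\|G'\|_2$. The corresponding rate thus obeys
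\begin{equation}\label{GD}
\Gamma_D\le4\Gamma_1\Big(\frac{m\gamma k_0^2}{\hbar^2}\Big)^2\Big(\frac{35C_0}{32}+\frac{17C_1}{16\theta}\Big)\|G\|_2\|G'\|_2 .
\end{equation}
For the square QW, elementary integration gives $\|G\|_2^2=0.00180L^3$ and $\|G'\|_2^2=0.0300L$. We take $|\gamma|=11$ eV\AA$^3$ \cite{Wa12} and $L=8$ nm, for which the second subband lies $10k_BT$ above the first. With $\xi$ in \AA$^2$, and at 300 K and 80 kV cm$^{-1}$,
\begin{align}
\Gamma_E+\Gamma_D&\le(3.2\,\xi^2+5.6)\times10^6\ {\rm s}^{-1},\nonumber\\
\Gamma_R&=4.4\,\xi^2\times10^8\ {\rm s}^{-1}.\label{numbers}
\end{align}
For GaAs/AlGaAs, $\lambda\approx5.3$ \AA$^2$ and $\lambda_a/\lambda\approx-0.8$ \cite{Ak14}, so $\xi\approx10$ \AA$^2$. The phonon-limited memory is then at least 3 ns and the ratio at least 135. Staggered barriers make $\lambda_a$ positive and reduce $\xi$ \cite{LG11,Ak14}. Equation (\ref{numbers}) shows that this lengthens the memory at little cost in ratio: $\xi=2.4$ \AA$^2$ gives more than 40 ns with $R>100$.

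The limit arises because gate and phonons both act in second order in $\xi$. It can be exceeded by making the gate act in first order. Let the electrons drift along $y$ with velocity $v_d$ while the gate is on. The precession vector acquires a mean value $-Qv_d$ along $x$ \cite{KK90}. This turns $S_z$ into the plane, where it is destroyed by the fluctuations of $\Omega_z$ at the rate $\Gamma_\parallel=\int_0^\infty\langle\Omega_z(t)\Omega_z(0)\rangle dt$. A magnetic field is known to mix the rates in a similar way \cite{Do04}, but here the mixing is switched by the gate.

Reflection symmetry in $k_x$ decouples $S_x$ from the other components. The DPK tensor has elements $\Gamma_{zz}=2Q^2D$ and $\Gamma_{yy}=\Gamma_\parallel+Q^2D$, and the Schwarz inequality gives $\Gamma_{yz}^2\le\Gamma_\parallel Q^2D$. The mean precession adds $\pm Qv_d$ to the two off-diagonal elements of the equations for $S_y$ and $S_z$. The decay rates are therefore
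\begin{align}
\Gamma_\pm={}&\frac{\Gamma_\parallel+3Q^2D}2\nonumber\\
&\pm\Big[\frac{(\Gamma_\parallel-Q^2D)^2}4+\Gamma_{yz}^2-Q^2v_d^2\Big]^{1/2}.\label{drift}
\end{align}
For $v_d=0$ this gives $\Gamma_R/2\le\Gamma_-\le\Gamma_R$, so Eq.~(\ref{bound}) also limits the long-time rate. If instead
\begin{equation}\label{cond}
2|Qv_d|\ge\Gamma_\parallel+Q^2D ,
\end{equation}
the bracket cannot be positive and both modes decay at the long-time rate $(\Gamma_\parallel+3Q^2D)/2$. This exceeds $\Gamma_\parallel/2$ however small $\xi$ is. Reducing $\xi$ now suppresses $\Gamma_E$ quadratically and only requires a proportionally larger drift velocity.

For the 8 nm QW, the term of $H_D$ linear in $k_x$ gives $\Gamma_\parallel=(m\gamma\pi^2/\hbar^2L^2)^2D=2.5\times10^{10}$ s$^{-1}$. With a single momentum relaxation time the cubic terms alter this by 3\%. Take $\xi=1.5$ \AA$^2$, which corresponds to $\lambda_a/\lambda\approx0.7$, and a gate field of 80 kV cm$^{-1}$, so that $Q=0.21$ $\mu$m$^{-1}$. Condition (\ref{cond}) is met at $v_d\approx6\times10^4$ m s$^{-1}$, an in-plane field of 1.4 kV cm$^{-1}$. This is a quarter of the thermal velocity, and we neglect the change of $D$ and $\Gamma_\parallel$, which is of second order in $v_d$. The drift is absent during storage, so Eq.~(\ref{numbers}) still applies to the off state. The memory then exceeds 75 ns, the on-state rate is $1.3\times10^{10}$ s$^{-1}$, and the ratio of rates is at least about $10^3$. This is more than three times the limit for any linear gate of the same width, mobility and field without drift.

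The effect can be tested without new materials. In a GaAs/AlGaAs QW the same $Q$ is reached at 12 kV cm$^{-1}$. The same drift then gives a phonon-limited ratio of at least 40, where Eq.~(\ref{linear}) allows less than 7.

Other sources of relaxation will lower these figures, and interface asymmetry is the one proposed in Ref.~\cite{Ka03}. A fluctuation $u$ of composition within the alloy family of the QW, whether from roughness, grading or alloy disorder, enters Eq.~(\ref{H}) with coefficient $\lambda_a$ in place of $\lambda$. Its direct contribution $\lambda_as(\mathbf p)\int\rho u_{\mathbf q}'dz$ is cancelled exactly by that of $\lambda\psi'+\chi=\lambda_a\psi'$. At this order such fluctuations therefore produce no random Rashba field at any in-plane wavevector, which extends the result for laterally uniform asymmetry \cite{El10}. Only the second term of Eq.~(\ref{M}) survives. For independent, isotropic roughness of the interfaces at $z=\pm L/2$, we set $p_\parallel=0$ in Eq.~(\ref{da}) and obtain the initial rate
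\begin{equation}\label{rough}
\Gamma_r=\frac{17}4\Big(\frac{m\gamma k_T^2L}{\hbar^2}\Big)^2\frac1{\tau_r}.
\end{equation}
Here $1/\tau_r$ is the momentum loss rate due to roughness, namely the thermal average of its scattering rate weighted by $q^2/4k_T^2$. The result is independent of the roughness spectrum, and equals $1.3\times10^{-5}/\tau_r$ for the 8 nm QW. Even rough interfaces with $\tau_r=0.4$ ps would leave the drift-assisted device with a memory above 20 ns and a ratio near 300. By contrast, if the QWs of Ref.~\cite{Ka03} are represented by $L=10$ nm and $\xi=10$ \AA$^2$, our two bounds on $\Gamma_E$ place $1/\Gamma_E$ between 4.4 and 10 ns. Polar phonons then account for at least a third of the rate measured at 300 K.

We have not calculated spin flips due to acoustic phonons, holes, disorder involving a second alloy family, or real intersubband transitions \cite{Do04}, which grow in importance if low barriers reduce the subband spacing. These add to $\Gamma_{\rm off}$. They leave the limit intact but would reduce the predicted memory and ratio. We have also omitted the short-range spin coupling of optical phonons \cite{PT84}, whose longitudinal part can interfere with the Fr\"ohlich amplitude and modify the limit. The longest memory requires high staggered barriers, which to our knowledge have not been grown around a (110)-oriented GaAs QW.

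In conclusion, we have shown that polar phonons limit the on/off ratio of a Rashba-gated spin memory in a way that no choice of spin-orbit coupling can remove, and we have obtained the limit in closed form. For narrow GaAs QWs at 300 K and 80 kV cm$^{-1}$ it is a few hundred, well above the ratios of about ten measured so far. Combining a weak Rashba coupling with in-plane drift exceeds the limit. Within our model it gives a memory longer than 75 ns together with a thousand-fold gate variation at room temperature.

\end{document}
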